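\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\D}{\mathcal D}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[A variational proof of Carleson embeddings]{A variational proof of Carleson embeddings for Bergman spaces of tube domains over symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A36, 32M15, 42B35}
\keywords{Carleson measure, Bergman space, Bergman projection, symmetric cone}

\begin{abstract}
We give a short proof of the Carleson embedding theorems of Nana and Sehba for Bergman spaces of tube domains over symmetric cones. In the case with loss, we perturb an almost extremal function on a single ball and then integrate over the center of the ball. No lattice, atomic decomposition, duality or Khinchine inequality is used. A variant of the argument dispenses with the hypothesis on the Bergman projection in an explicit range of exponents.
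\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be an irreducible symmetric cone with rank $r$, determinant $\Delta$ and identity element $e$, as in \cite{FK}, and let $\D=\mathbb R^n+i\Omega$. A number $\nu>\frac nr-1$ is fixed throughout, and $dV_\nu(x+iy)=\Delta^{\nu-\frac nr}(y)\,dx\,dy$. For $0<p<\infty$, we write $\|\cdot\|_{p,\nu}$ for the (quasi-)norm of $L^p_\nu(\D)=L^p(\D,dV_\nu)$. The holomorphic elements of this space form the Bergman space $A^p_\nu(\D)$. For $\alpha>\frac nr-1$, the space $A^2_\alpha(\D)$ has the zero-free reproducing kernel
$$K_\alpha(z,w)=c_\alpha\,\Delta^{-(\alpha+\frac nr)}\big((z-\overline w)/i\big),$$
and the associated Bergman projection is
$$P_\alpha g(z)=\int_\D K_\alpha(z,w)g(w)\,dV_\alpha(w).$$

We are concerned with the positive Borel measures $\mu$ on $\D$ that satisfy, for some $C>0$, the Carleson embedding
\begin{equation}\label{eq:emb}
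\int_\D|f|^q\,d\mu\le C\|f\|_{p,\nu}^q,\qquad f\in A^p_\nu(\D).
\end{equation}
On the disc, the polydisc and the ball, the case without loss ($p\le q$) is treated in \cite{Hastings,Luecking83}, among other places. For the case with loss ($q<p$), the standard method is that of D. H. Luecking \cite{Luecking93}. On $\D$, C. Nana and B. F. Sehba \cite{NS} characterized \eqref{eq:emb} for $p,q\ge1$ in terms of the masses of Bergman balls. When $q<p$, the necessity of their condition is obtained under the hypothesis that some $P_\alpha$ is bounded on $L^p_\nu(\D)$. M. Calzi and M. M. Peloso \cite{CP} extended these results to mixed norm spaces on homogeneous Siegel domains, again under an additional hypothesis in the case with loss.

The hard implication is the necessity for $q<p$. In Luecking's method, one fixes a lattice, estimates sums of kernels centered at its points, attaches random signs to the coefficients and applies Khinchine's inequality. Duality of sequence spaces gives a discrete condition, which is then converted into an integral one. This scheme is still the one used in recent work such as \cite{BP,Pennanen,SehbaOrlicz}. In \cite{NS} it rests on an atomic decomposition, derived from a sampling theorem and from the duality of Bergman spaces with change of weight, and on lemmas that compare different radii and compare sums with integrals.

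Our purpose is to prove the embedding theorems of \cite{NS} without any of these steps. When $q<p$, the hypotheses imply that the functional
$$J(g)=\int_\D|P_\alpha g|^q\,d\mu-\|g\|_{p,\nu}^p$$
is bounded above. We take $g$ almost maximizing $J$ and compare it with $g+h$ and $g-h$, where $h$ lives on one ball. This bounds the quantity to be integrated by the mass that a finite measure, independent of the ball, gives to that ball. Fubini's theorem finishes the proof. Apart from convexity, we need only the homogeneity of $\D$ and the mean value property, and all radii are handled at once.

The device of maximizing a functional and testing the maximizer against a local change is familiar from Bang's solution of the plank problem \cite{Bang} and from Nazarov's work on the coefficient problem \cite{Nazarov}. The principle that an $L^p$--$L^q$ inequality with $q<p$ is controlled by a finite measure or set function appears in Maurey's factorization theorems \cite{Maurey} and in the work of Vodop'yanov and Ukhlov \cite{VU}. We use no result from these papers, and we have not found the present argument in the literature on Carleson measures. Our proofs of the easy implications (the case $p\le q$, and the sufficiency for $q<p$) are the classical ones, as in \cite{Luecking83,NS}.

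Section 2 contains two elementary lemmas, and Section 3 the complete proof of the theorems of Nana and Sehba. Section 4 is a complement on which nothing else depends. There we show that the hypothesis on $P_\alpha$ can be dropped whenever $(p-2)(\frac nr-1)<2\nu$.

We write $A\lesssim B$ if $A\le cB$ with $c$ depending only on $\D$, the exponents, the weights and the radius $\delta$. The notation $A\simeq B$ stands for $A\lesssim B\lesssim A$.

\section{Preliminary results}

\subsection{Homogeneity and Bergman balls}
Let $B_\delta(z)$ be the open ball with center $z$ and radius $\delta$ for the Bergman distance of $\D$. This distance is invariant under automorphisms and complete, so balls are relatively compact in $\D$. From now on, $\delta>0$ is fixed and arbitrary. We put
$$v(z)=\Delta^{\nu+\frac nr}(\im z),\qquad d\lambda(x+iy)=\Delta^{-\frac{2n}r}(y)\,dx\,dy,$$
so that $dV_\nu=v\,d\lambda$. We denote by $L^\infty_c$ the space of bounded Borel functions with compact support in $\D$. The operator $P_\alpha$ will only be applied to such functions, and it maps them to holomorphic functions.

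The identity component of the group of linear automorphisms of $\Omega$ is transitive on $\Omega$. Its elements $\gamma$ satisfy $\Delta(\gamma x)=\Delta(\gamma e)\Delta(x)$ and $\det\gamma=\Delta^{n/r}(\gamma e)$ (see \cite[Proposition III.4.3]{FK}). For $z=x+iy\in\D$, choose such a $\gamma$ with $\gamma e=y$ and set $\tau_z(w)=x+\gamma w$. This automorphism of $\D$ maps $ie$ to $z$ and $B_\delta(ie)$ onto $B_\delta(z)$. It preserves $\lambda$, and
$$\Delta(\im\tau_zw)=\Delta(y)\Delta(\im w),\qquad
K_\alpha(\tau_zw,\tau_zw')=\Delta^{-(\alpha+\frac nr)}(y)K_\alpha(w,w').$$
In particular, $v(w)\simeq v(z)$ for $w\in B_\delta(z)$. For a function $F$ on $\D$, we write $F_z=F\circ\tau_z^{-1}$. A change of variables gives
\begin{equation}\label{eq:cov}
\|F_z\|_{p,\nu}^p=v(z)\|F\|_{p,\nu}^p,\qquad\text{and}\qquad P_\alpha(F_z)=(P_\alpha F)_z\quad\text{if }F\in L^\infty_c.
\end{equation}
Finally, the finite number $\lambda_\delta=\lambda(B_\delta(z))$ does not depend on $z$. Since $w\in B_\delta(z)$ if and only if $z\in B_\delta(w)$, Fubini's theorem shows that every finite positive measure $\sigma$ satisfies
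\begin{equation}\label{eq:fubini}
\int_\D\sigma(B_\delta(z))\,d\lambda(z)=\lambda_\delta\,\sigma(\D).
\end{equation}

\subsection{Averaging functions and test functions}
The averaging function of a positive Borel measure $\mu$ is the lower semicontinuous function
$$\hat\mu_\delta(z)=\frac{\mu(B_\delta(z))}{v(z)}=\frac{\mu(B_\delta(z))}{\Delta^{\nu+\frac nr}(\im z)}.$$
We always suppose that $\mu$ is finite on compact sets. This is no restriction in the theorems below. Indeed, it holds if $\hat\mu_\delta$ is finite almost everywhere, and it also follows from \eqref{eq:emb} applied to the zero-free function $K_\nu(\cdot,ie)^{2/p}\in A^p_\nu(\D)$.

\begin{lemma}\label{lem:mean}
Let $0<p,q<\infty$ and let $f$ be holomorphic on $\D$. Then
$$\sup_\D|f|^pv\lesssim\|f\|_{p,\nu}^p\qquad\text{and}\qquad\int_\D|f|^q\,d\mu\lesssim\int_\D|f|^q\,\hat\mu_\delta\,dV_\nu.$$
\end{lemma}

\begin{proof}
Let $m>0$. The sub-mean value inequality on a small Euclidean ball centered at $ie$, applied to $|f\circ\tau_z|^m$, gives
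$$|f(z)|^m\lesssim\int_{B_\delta(ie)}|f\circ\tau_z|^m\,d\lambda=\int_{B_\delta(z)}|f|^m\,d\lambda.$$
For the first estimate, take $m=p$ and multiply by $v(z)$. For the second, take $m=q$, integrate against $d\mu(z)$ and exchange the integrals.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\alpha>\frac nr-1$. There is $\varphi\in L^\infty_c$, vanishing outside $B_\delta(ie)$, such that $|P_\alpha\varphi|\ge1$ on $B_\delta(ie)$.
\end{lemma}

\begin{proof}
Let $E\subset B_\delta(ie)$ be a Euclidean ball centered at $ie$, with volume $|E|$, and put $\varphi(w)=c\,\Delta^{\frac nr-\alpha}(\im w)\chi_E(w)$. The kernel is antiholomorphic in its second variable, so the mean value property gives $P_\alpha\varphi=c\,|E|\,K_\alpha(\cdot,ie)$. As $K_\alpha(\cdot,ie)$ has no zero on the compact closure of $B_\delta(ie)$, it suffices to take $c$ large.
\end{proof}

\section{Carleson measures for weighted Bergman spaces}

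The two theorems of this section are those of \cite{NS}. We recall that the radius $\delta>0$ is arbitrary in both.

\subsection{Embeddings without loss}

\begin{theorem}\label{thm:noloss}
Let $0<p\le q<\infty$ and let $\mu$ be a positive Borel measure on $\D$. Then \eqref{eq:emb} holds if and only if, for some $C'>0$,
\begin{equation}\label{eq:ball}
\mu(B_\delta(z))\le C'\Delta^{\frac qp(\nu+\frac nr)}(\im z),\qquad z\in\D.
\end{equation}
\end{theorem}

\begin{proof}
Condition \eqref{eq:ball} reads $\hat\mu_\delta\le C'v^{\frac qp-1}$. If it holds, the two estimates of Lemma \ref{lem:mean} give
$$\int_\D|f|^q\,d\mu\lesssim C'\int_\D|f|^p\,(|f|^pv)^{\frac qp-1}\,dV_\nu\lesssim C'\|f\|_{p,\nu}^q.$$
Conversely, let $k\in A^p_\nu(\D)$ be a multiple of $K_\nu(\cdot,ie)^{2/p}$ with $|k|\ge1$ on $B_\delta(ie)$. By \eqref{eq:emb} and \eqref{eq:cov},
\[\mu(B_\delta(z))\le\int_\D|k_z|^q\,d\mu\le C\|k\|_{p,\nu}^q\,v(z)^{q/p}.\qedhere\]
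\end{proof}

\subsection{Embeddings with loss}

\begin{theorem}\label{thm:loss}
Let $1\le q<p<\infty$ and $s=\frac p{p-q}$, and let $\mu$ be a positive Borel measure on $\D$.
\begin{itemize}
\item[(i)] If $\hat\mu_\delta\in L^s_\nu(\D)$, then \eqref{eq:emb} holds.
\item[(ii)] If \eqref{eq:emb} holds and $P_\alpha$ is bounded on $L^p_\nu(\D)$ for some $\alpha>\frac nr-1$, then $\hat\mu_\delta\in L^s_\nu(\D)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:mean} and H\"older's inequality,
$$\int_\D|f|^q\,d\mu\lesssim\|\hat\mu_\delta\|_{s,\nu}\|f\|_{p,\nu}^q.$$

(ii) After dividing $\mu$ by a constant, we have $\int_\D|P_\alpha g|^q\,d\mu\le\|g\|_{p,\nu}^q$ for all $g\in L^\infty_c$. Hence
$$J(g):=\int_\D|P_\alpha g|^q\,d\mu-\|g\|_{p,\nu}^p\le\|g\|_{p,\nu}^q-\|g\|_{p,\nu}^p.$$
Since $q<p$, we see that $J\le1$ on $L^\infty_c$, and that $J(g)\ge0$ forces $\|g\|_{p,\nu}\le1$. Let $\varepsilon>0$. As $J(0)=0$, we can fix $g\in L^\infty_c$ with $J(g)\ge\max\{0,\sup J-\varepsilon\}$. Put
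$$f=P_\alpha g,\qquad d\sigma=|f|^q\,d\mu+2^p|g|^p\,dV_\nu,$$
and note that $\sigma(\D)\le1+2^p$.

Let $z\in\D$ and $B=B_\delta(z)$. Let $h\in L^\infty_c$ vanish outside $B$, and put $u=P_\alpha h$. By convexity,
$$\tfrac12\big(|f+u|^q+|f-u|^q\big)\ge\max\{|u|^q,|f|^q\}.$$
We use the lower bound $|u|^q$ on $B$ and the lower bound $|f|^q$ outside $B$. We also have $|g\pm h|^p\le2^p(|g|^p+|h|^p)$ on $B$, and $g\pm h=g$ outside $B$. Thus the complement of $B$ contributes a nonnegative amount to the middle term below, and
\begin{equation}\label{eq:key}
\varepsilon\ge\frac{J(g+h)+J(g-h)}2-J(g)\ge\int_B|u|^q\,d\mu-2^p\|h\|_{p,\nu}^p-\sigma(B).
\end{equation}

Now take $h=t\varphi_z$, with $t\ge0$ and $\varphi$ as in Lemma \ref{lem:test}, and put $\kappa=2^p\|\varphi\|_{p,\nu}^p$. By \eqref{eq:cov}, we have $|u|\ge t$ on $B$ and $2^p\|h\|_{p,\nu}^p=\kappa t^pv(z)$. So \eqref{eq:key} gives
$$\big(t^q\hat\mu_\delta(z)-\kappa t^p\big)v(z)\le\varepsilon+\sigma(B_\delta(z)).$$
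With $t^{p-q}=\hat\mu_\delta(z)/(2\kappa)$ and $c=\frac12(2\kappa)^{1-s}$, this becomes
$$c\,\hat\mu_\delta(z)^s\,v(z)\le\varepsilon+\sigma(B_\delta(z)),\qquad z\in\D.$$
The measure $\sigma$ does not depend on $z$, so \eqref{eq:fubini} yields
$$\int_\D\big(c\,\hat\mu_\delta^s\,v-\varepsilon\big)_+\,d\lambda\le\lambda_\delta\,\sigma(\D)\le(1+2^p)\lambda_\delta.$$
Letting $\varepsilon$ decrease to $0$, we conclude by monotone convergence that $c\int_\D\hat\mu_\delta^s\,dV_\nu\le(1+2^p)\lambda_\delta$.
\end{proof}

\begin{remark}
Let $C_\mu$ be the best constant in \eqref{eq:emb} and $\|P_\alpha\|$ the norm of $P_\alpha$ on $L^p_\nu(\D)$. Undoing the normalization, we obtain
$$C_\mu\lesssim\|\hat\mu_\delta\|_{s,\nu}\lesssim\|P_\alpha\|^q\,C_\mu.$$
\end{remark}

\section{Embeddings with loss without boundedness of the Bergman projection}

The same argument can be run directly in $A^p_\nu(\D)$. For $p\le2$ this requires nothing new. For $p>2$ we use the following known consequence of Schur's test, a special case of \cite[Theorem 1.1]{Sehba}. If $1<m<\infty$ and $\nu>(\frac nr-1)\max\{1,m-1\}$, then the positive operator
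$$P^+_\alpha g(z)=\int_\D|K_\alpha(z,w)|\,g(w)\,dV_\alpha(w)$$
is bounded on $L^m_\nu(\D)$ for all sufficiently large $\alpha$. Its adjoint with respect to $dV_\nu$, namely
$$S_\alpha F(z)=\Delta^{\alpha-\nu}(\im z)\int_\D|K_\alpha(w,z)|\,F(w)\,dV_\nu(w),$$
is then bounded on $L^{m/(m-1)}_\nu(\D)$.

\begin{theorem}\label{thm:free}
Let $0<q<p<\infty$ and $s=\frac p{p-q}$, and suppose that $(p-2)(\frac nr-1)<2\nu$. Then a positive Borel measure $\mu$ on $\D$ satisfies \eqref{eq:emb} if and only if $\hat\mu_\delta\in L^s_\nu(\D)$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{thm:loss}(i) is valid for all $0<q<p$. For the converse, we normalize $C=1$ in \eqref{eq:emb} and consider $J(f)=\int_\D|f|^q\,d\mu-\|f\|_{p,\nu}^p$ on $A^p_\nu(\D)$. As before, given $\varepsilon>0$ we can fix $f$ with $J(f)\ge\sup J-\varepsilon$ and $\|f\|_{p,\nu}\le1$.

For $a,b\in\mathbb C$, let $M_p(a,b)=\frac1{2\pi}\int_0^{2\pi}|a+e^{i\theta}b|^p\,d\theta$. We have
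\begin{align*}
M_q(a,b)&\ge\max\{|a|^q,|b|^q\},\\
M_p(a,b)&\le(|a|^2+|b|^2)^{p/2}\le|a|^p+|b|^p&&\text{if }p\le2,\\
M_p(a,b)&\le|a|^p+C_p\big(|b|^p+|a|^{p-2}|b|^2\big)&&\text{if }p>2.
\end{align*}
The first line follows from subharmonicity and the symmetry in $a$ and $b$, and the second from Jensen's inequality. The third follows from Taylor's formula, whose linear term has mean zero.

Next we choose $k\in A^p_\nu(\D)$ with $|k|\ge1$ on $B_\delta(ie)$, and a function $W\ge0$. If $p\le2$, we take $k$ as in Theorem \ref{thm:noloss} and $W=0$. If $p>2$, we take for $k$ a large multiple of $K_\alpha(\cdot,ie)^{1/2}$. Here $\alpha$ is so large that $S_\alpha$ is bounded on $L_\nu^{p/(p-2)}(\D)$ (the case $m=p/2$ above) and that $|k|^p\lesssim|K_\nu(\cdot,ie)|^2$. The latter is possible because $|\Delta((w+ie)/i)|\ge\Delta(\im w+e)\ge1$ on $\D$. We then put $W=(S_\alpha(|f|^{p-2}))^{p/(p-2)}$. For $t\ge0$, the transformation rule for $K_\alpha$ and Young's inequality give
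$$\int_\D|f|^{p-2}|tk_z|^2\,dV_\nu\simeq t^2\,S_\alpha(|f|^{p-2})(z)\,v(z)\le\big(t^p+W(z)\big)v(z).$$
In both cases, $\int_\D W\,dV_\nu\lesssim1$.

We now average the inequality $J(f+e^{i\theta}tk_z)-J(f)\le\varepsilon$ over $\theta$. We bound $M_q(f,tk_z)$ from below by $t^q$ on $B_\delta(z)$ and by $|f|^q$ elsewhere. With the upper bounds for $M_p$ and with \eqref{eq:cov}, this gives
$$\big(t^q\hat\mu_\delta(z)-\kappa t^p\big)v(z)\le\varepsilon+\int_{B_\delta(z)}|f|^q\,d\mu+\kappa\,W(z)v(z),$$
where $\kappa>0$ is independent of $\mu$, $\varepsilon$, $f$, $t$ and $z$. We choose $t$ and $c$ as in the proof of Theorem \ref{thm:loss} and use \eqref{eq:fubini} to obtain
$$\int_\D\big(c\,\hat\mu_\delta^s\,v-\varepsilon\big)_+\,d\lambda\le\lambda_\delta+\kappa\int_\D W\,dV_\nu\lesssim1.$$
It remains to let $\varepsilon$ decrease to $0$.
\end{proof}

\begin{remark}
For $1\le q<p\le2$, Theorem \ref{thm:free} is already contained in \cite{NS}; see also \cite{CP}. For $r\ge2$ and $\nu>1$, it covers exponents for which no $P_\alpha$ is bounded on $L^p_\nu(\D)$. Indeed, if $P_\alpha$ is bounded, then so is the functional $g\mapsto P_\alpha g(ie)$. Hence $K_\alpha(\cdot,ie)\in L^{p'}_\beta(\D)$, where $p'=\frac p{p-1}$ and $\beta=\nu+(\alpha-\nu)p'$. By \cite[Lemma 3.20]{BBGNPR}, this requires $(\alpha+\frac nr)p'>\beta+\frac{2n}r-1$, that is,
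$$(p-2)\Big(\frac nr-1\Big)<\nu+1.$$
For the unweighted spaces over the Lorentz cone of $\mathbb R^3$, for instance, the hypothesis of Theorem \ref{thm:loss}(ii) fails for $p\ge7$, whereas Theorem \ref{thm:free} applies to all $p<8$. We make no claim about necessity when $(p-2)(\frac nr-1)\ge2\nu$.
\end{remark}

\end{document}
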